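\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\crit}{\operatorname{Crit}}
\newcommand{\mf}{\operatorname{MF}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\stab}{\mathrm{stab}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[An elementary proof of equivariant mirror symmetry]{An Elementary Proof of Equivariant Homological Mirror Symmetry for $\C$ and $\C P^1$}
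\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equivariant homological mirror symmetry theorem of Futaki and Sanda for $\C$ and $\C P^1$.
The mirror functor is read off from the Taylor expansion of one $2\times2$ matrix, and the $A_\infty$ functor equations follow by squaring that matrix.
The argument uses no formality theorem, homological perturbation or general generation theorem.
It covers both spaces at once, including the degenerate values of the equivariant parameter.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Homological mirror symmetry for a toric manifold $X$ compares its Lagrangian branes with the matrix factorizations of a potential function.
When the torus action is taken into account, the relevant potential is the one found by Givental \cite{Giv}, which has logarithmic terms.
For $X=\C P^1$ and $X=\C$ it is
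\begin{equation}\label{F}
F_X=z+\frac{q}{z}-\lambda\log z,\qquad
q:=\begin{cases}T&\text{if }X=\C P^1,\\ 0&\text{if }X=\C,\end{cases}
\end{equation}
where $T$ is the Novikov variable and $\lambda$ is the equivariant parameter.

Cho-Oh \cite{CO} obtained the non-equivariant potential by counting holomorphic disks, and Cho \cite{Cho} related its derivatives to the Floer products.
Kim-Lau-Zheng \cite{KLZ} obtained the logarithmic terms from an equivariant Morse model.

Futaki-Sanda \cite{FS} used the Cartan model to construct an $A_\infty$ category $\F_X$ of equivariant Lagrangian branes, and compared it with the dg-category $\br(F_X)$ of matrix factorizations.
We reprove their theorem in the following slightly sharper form.

\begin{theorem}[Section \ref{hms}, Theorem \ref{main}; cf.\ {\cite[Theorems 1.1, 5.1 and 5.3]{FS}}]
Let $X=\C P^1$ or $\C$, with $S^1$ acting by rotation, and let $\val(\lambda)>0$.
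There is an explicit cohomologically fully faithful $A_\infty$ functor $\F_X\to\br(F_X)$.
Every object of $[\br(F_X)]$ is isomorphic to a finite direct sum of objects in the image and their shifts.
In particular, the image split-generates.
\end{theorem}

The proof in \cite{FS} identifies the cohomology of both sides with Clifford algebras, lifts this identification by Sheridan's intrinsic formality theorem \cite{She}, and applies Dyckerhoff's generation theorem \cite{Dyc}.
Degenerate critical points are handled separately, through the minimal model that Dyckerhoff computes by homological perturbation.
Another available route is Smith's classification of deformations of exterior algebras \cite{Smi}, which combines the localized mirror functor of Cho-Hong-Lau \cite{CHL} with spectral sequences and homotopy transfer.

We use none of these results.
Let $W(t)$ be the expansion of $F_X$ at a critical point in the logarithmic coordinate.
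The structure constants of the Floer algebra are the coefficients of $W$.
The matrix
\begin{equation}\label{D}
D(s):=\begin{pmatrix}0&t-s\\[2pt] \dfrac{W(t)-W(s)}{t-s}&0\end{pmatrix}
\quad\text{satisfies}\quad D(s)^2=\bigl(W(t)-W(s)\bigr)\,\id .
\end{equation}
Expand it in powers of $s$.
The constant term is the mirror object, the other coefficients give the components of the functor, and the coefficient of $s^k$ in the identity \eqref{D} is the $k$-th functor equation.
Full faithfulness then takes one more $2\times2$ computation, and generation follows by diagonalizing a matrix over a power series ring.
The only outside results needed are three standard non-equivariant facts on holomorphic disks, stated in Section \ref{floer}, which \cite{FS} also takes from the literature.

The ingredients have earlier sources.
The matrix \eqref{D} is the well-known factorization of the diagonal \cite{KR,Dyc}.
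The functor it produces is a closed form of the Cho-Hong-Lau functor (Remark \ref{chl}), and Lemma \ref{square} is an instance of the twisting cochain formalism, which Tu \cite{Tu} applied to matrix factorizations.
The Floer computation follows \cite{Cho} and is stated at a degenerate critical point in \cite[Remark 5.2]{FS}.
The classification of matrix factorizations in one variable is classical.
Our contribution is the observation that \eqref{D} lets one verify the whole theorem directly.

Section \ref{alg} shows how an identity like \eqref{D} yields an $A_\infty$ morphism.
Section \ref{eqfloer} recalls and computes the equivariant Floer algebras.
Section \ref{mfs} treats matrix factorizations in one variable, and Section \ref{hms} deduces the theorem.

\medskip
\noindent{\bf Notations.}\\
$\Lambda$ : the (algebraically closed) Novikov field of series $\sum_i c_iT^{r_i}$, $c_i\in\C$, $r_i\to+\infty$.\\
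$\val$ : the least exponent of $T$ that occurs, with $\val(0)=\infty$.\\
$\Lambda_0,\ \Lambda_+$ : the subsets where $\val\ge0$ and $\val>0$. We fix $\lambda\in\Lambda_+$ throughout.\\
$|x|$ : the degree of $x$. Categories over $\Lambda$ are $\Z/2\Z$-graded.\\
$[\mathcal C]$ : the homotopy category of a dg-category $\mathcal C$.

\section{Algebraic preliminaries}\label{alg}

\subsection{Conventions on $A_\infty$ algebras}
Our signs are those of \cite{FS}.
For homogeneous $x_1,\dots,x_k$ put $\epsilon_i:=\sum_{n\le i}(|x_n|-1)$.
The $A_\infty$ relations are
\[
\sum_{i\ge0,\,j\ge1}(-1)^{\epsilon_i}\m_{k-j+1}(x_1,\dots,x_i,\m_j(x_{i+1},\dots,x_{i+j}),\dots,x_k)=0,
\]
and a unit is an even element $1$ such that
\begin{equation}\label{unit}
\m_2(1,x)=(-1)^{|x|}\m_2(x,1)=x,\qquad \m_k(\dots,1,\dots)=0\quad(k\ne2).
\end{equation}
A dg-algebra $E$ is an $A_\infty$ algebra with $\m_1=d$, $\m_2(x,y)=(-1)^{|x|}xy$ and no higher operations, and likewise for dg-categories.
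An $A_\infty$ morphism $\phi\colon A\to E$ is therefore a sequence of $k$-linear maps $\phi_k$ of degree $1-k$, for $k\ge1$, with
\begin{multline}\label{functor}
\sum_{i\ge0,\,j\ge1}(-1)^{\epsilon_i}\phi_{k-j+1}(x_1,\dots,x_i,\m_j(x_{i+1},\dots,x_{i+j}),\dots,x_k)\\
=d\phi_k(x_1,\dots,x_k)-\sum_{i=1}^{k-1}(-1)^{\epsilon_i}\phi_i(x_1,\dots,x_i)\,\phi_{k-i}(x_{i+1},\dots,x_k).
\end{multline}
The sequence is called unital if $\phi_1(1)=1$ and $\phi_k(\dots,1,\dots)=0$ for $k\ge2$.

\subsection{$A_\infty$ algebras with one odd generator}

\begin{definition}
For $W=\sum_{k\ge1}a_kt^k\in\Lambda[[t]]$, let $A_W:=\Lambda1\oplus\Lambda\ee$, with $\ee$ odd and with the operations given by \eqref{unit} and
\[
\m_k(\ee,\dots,\ee):=a_k\cdot1\qquad(k\ge1).
\]
\end{definition}

These are the even Moore algebras of Lazarev \cite{Laz}.
The $A_\infty$ relation on $(\ee,\dots,\ee)$ holds because $\m_2(1,\ee)+\m_2(\ee,1)=0$.
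When an input is $1$, at most two terms survive, and they cancel.

\begin{lemma}\label{square}
Let $E$ be a unital $\Z/2\Z$-graded $\Lambda$-algebra.
Let $D(s)=\sum_{k\ge0}D_ks^k$ be a series in an even central variable $s$, with all $D_k\in E$ odd, such that $D_0^2$ is central and
\[
D(s)^2=D_0^2-W(s).
\]
Give $E$ the differential $dx:=D_0x-(-1)^{|x|}xD_0$.
Then the unital sequence with $\phi_k(\ee,\dots,\ee):=-D_k$ is an $A_\infty$ morphism $A_W\to E$.
\end{lemma}

\begin{proof}
It suffices to check \eqref{functor} when each input is $1$ or $\ee$.
Suppose that all inputs are $\ee$.
Then every $\epsilon_i$ is even.
By unitality only the term $j=k$ survives on the left, and it equals $a_k$.
The right side is $-\sum_{i=0}^kD_iD_{k-i}$.
This is the coefficient of $s^k$ in $-D(s)^2$, which is also $a_k$.

Suppose that $x_p=1$ for some $p$.
If $k=1$, both sides vanish.
If $k\ge2$, let $y$ be the value of $\phi_{k-1}$ on the remaining inputs.
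The only terms on the left are the one containing $\m_2(1,x_{p+1})$, present if $p<k$, and the one containing $\m_2(x_{p-1},1)$, present if $p>1$.
They equal $(-1)^{\epsilon_{p-1}}y$ and $-(-1)^{\epsilon_{p-1}}y$ respectively.
A term on the right vanishes unless it has the factor $\phi_1(x_p)$.
Hence both sides are $y$ if $p=1$, zero if $1<p<k$, and $-(-1)^{\epsilon_{k-1}}y$ if $p=k$.
\end{proof}

\section{Equivariant Floer theory}\label{eqfloer}

\subsection{Floer theory of a moment fiber}\label{floer}
Let $X$ be $\C P^1$ with an invariant symplectic form $\omega$ of area $2\pi$, or $\C$ with its standard form.
Put $I:=(0,1)$ or $I:=(0,\infty)$ accordingly.
For $u\in I$, let $L_u$ be the orbit of $S^1=\R/\Z$ that encloses area $2\pi u$ around the origin.
It is oriented by the action and carries the standard spin structure.
Its invariant forms are spanned by $1$ and a $1$-form $\ee$ of integral one.
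Contraction $\iota$ with the generator of the action satisfies $\iota(\ee)=1$ and $\iota(1)=0$.

Let $\beta_+\in H_2(X,L_u)$ be the class of the disk around the origin.
For $X=\C P^1$, let $\beta_-$ be the class of the complementary disk; for $X=\C$, all terms involving $\beta_-$ are to be omitted.
Thus
\[
\omega(\beta_+)=2\pi u,\qquad\omega(\beta_-)=2\pi(1-u),\qquad\langle\ee,\partial\beta_\pm\rangle=\pm1 .
\]

Pull-back and integration along the fiber over the moduli space of stable disks of class $\beta$ with $k+1$ boundary marked points define operators $\m_{k,\beta}$ on $\Omega^*(L_u)$.
They have degree $2-k-\mu(\beta)$, where $\mu(\beta)\in2\Z$ is the Maslov index.
In the unstable cases, $\m_{0,0}=0$ and $\m_{1,0}$ is the de Rham differential up to sign.
We use the following facts, with signs normalized as in \cite[\S3.2 and \S5]{FS}.
\begin{enumerate}
\item[(F1)] \emph{Unit} \cite[Theorem 7.1]{Fuk}.
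We have $\m_{2,0}(1,x)=(-1)^{|x|}\m_{2,0}(x,1)=x$, and every other $\m_{k,\beta}$ vanishes when an input is $1$.
\item[(F2)] \emph{Classification of disks} \cite{CO}.
The classes $\beta_\pm$ have Maslov index $2$, and every other nonzero class of a stable disk has index at least $4$.
\item[(F3)] \emph{Disk count and divisor axiom} (\cite{CO}, \cite[Proposition 6.3]{Cho}, \cite[Lemma 11.8]{FOOO}).
For $k\ge0$ we have $\m_{k,\beta_\pm}(\ee,\dots,\ee)=\frac{(\pm1)^k}{k!}\cdot1$.
\end{enumerate}
The factor $1/k!$ has a simple meaning.
The disk of class $\beta_\pm$ is unique up to reparametrization, and its boundary covers $L_u$ once.
So the positions of the $k$ inputs relative to the output range over the simplex $0<\theta_1<\dots<\theta_k<1$, on which $\ev_j^*\ee=\pm d\theta_j$.

\subsection{Category of equivariant Lagrangian branes}
We recall the construction of \cite[\S3.3, \S3.4 and \S5]{FS} for these Lagrangians.

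\begin{definition}\label{branes}
A \emph{brane} is a pair $(L_u,\bb)$, where $u\in I$ and $\bb=(b_0+b_+)\ee$ with $b_0\in\C$ and $b_+\in\Lambda_+$.
Its endomorphism space is the space $\Lambda1\oplus\Lambda\ee$ of invariant forms.
With $\bb_+:=b_+\ee$, the operations for $k\ge1$ are
\begin{multline}\label{mk}
\m_k(x_1,\dots,x_k):=-\delta_{k,1}\lambda\,\iota(x_1)
+\sum_\beta T^{\omega(\beta)/2\pi}\exp\bigl(b_0\langle\ee,\partial\beta\rangle\bigr)\\
\times\sum_{l_0,\dots,l_k\ge0}
\m_{k+l_0+\dots+l_k,\beta}\bigl(\bb_+^{\otimes l_0},x_1,\bb_+^{\otimes l_1},\dots,x_k,\bb_+^{\otimes l_k}\bigr).
\end{multline}
A finite set of branes forms an $A_\infty$ category with $\m_0:=0$ and with zero morphism spaces between distinct branes.
\end{definition}

The last clause agrees with \cite{FS}.
There a morphism space is zero by definition unless $L_u=L_{u'}$ and $\iota(\bb)=\iota(\bb')$, and these conditions say that the two branes coincide.

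We call $\xi:=T^u\exp(b_0)\exp(b_+)\in\Lambda^\times$ the \emph{position} of the brane.
Every $\xi$ with $\val(\xi)\in I$ is a position: write $\xi=T^uc_0(1+c_+)$ with $c_0\in\C^\times$ and $c_+\in\Lambda_+$, and take logarithms of $c_0$ and $1+c_+$.

\begin{proposition}\label{A}
The endomorphism algebra of a brane at position $\xi$ is equal to $A_{W_\xi}$, where
\begin{equation}\label{W}
W_\xi(t):=\xi\bigl(\exp(t)-1\bigr)+\frac q\xi\bigl(\exp(-t)-1\bigr)-\lambda t .
\end{equation}
\end{proposition}

\begin{proof}
By (F1) we have $\m_1(1)=\m_{2,0}(\bb_+,1)+\m_{2,0}(1,\bb_+)=0$, and the other identities in \eqref{unit} are immediate from (F1).

The form $\m_{n,\beta}(\ee,\dots,\ee)$ has degree $2-\mu(\beta)$, so on a circle it vanishes unless $\mu(\beta)=2$.
By (F2), only $\beta_\pm$ contribute to $\m_k(\ee,\dots,\ee)$.
There are $\binom{k+l}{k}$ tuples $(l_0,\dots,l_k)$ with sum $l$.
Hence by (F3) the inner sum in \eqref{mk} is
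\[
\sum_{l\ge0}\binom{k+l}{k}\,b_+^l\,\frac{(\pm1)^{k+l}}{(k+l)!}=\frac{(\pm1)^k}{k!}\exp(\pm b_+).
\]
It follows that $\m_k(\ee,\dots,\ee)=a_k\cdot1$ with
\begin{equation}\label{ak}
a_k=\frac{\xi+(-1)^kq/\xi}{k!}-\delta_{k,1}\lambda ,
\end{equation}
which is the coefficient of $t^k$ in $W_\xi$.
\end{proof}

For $k=0$ the same sum over disks gives $(\xi+q/\xi)\cdot1$.
Both this and $\iota(\bb)$ lie in $\Lambda_0\cdot1$, so every $\bb$ above is a bounding cochain in the sense of \cite{FS}.

\section{Matrix factorizations}\label{mfs}

\subsection{Matrix factorizations in one variable}
Let $R:=\Lambda[[t]]$ and $0\ne W\in t^2R$.
An object of the dg-category $\mf(W)$ is a free $R$-module $P=P^0\oplus P^1$ of finite rank with an odd endomorphism
\[
d_P=\begin{pmatrix}0&\varphi\\ \psi&0\end{pmatrix},\qquad d_P^2=W\cdot\id .
\]
We denote it by $(\varphi,\psi)$; its shift is $(-\psi,-\varphi)$.
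Morphisms are $R$-linear maps, with differential $df=d_{P'}f-(-1)^{|f|}fd_P$.
The stabilized residue field is
\[
K:=\Lambda^\stab=(t,\,W/t).
\]

\begin{proposition}\label{B}
The coefficients of the matrix \eqref{D} define a unital $A_\infty$ quasi-isomorphism $\phi\colon A_W\to\End(K)$.
\end{proposition}

\begin{proof}
The lower left entry of $D(s)$ is
\begin{equation}\label{quot}
\frac{W(t)-W(s)}{t-s}=\sum_{k\ge0}s^k\sum_{n>k}a_nt^{n-k-1}\ \in R[[s]].
\end{equation}
Put $h:=W/t^2\in R$. Then
\[
D_0=\begin{pmatrix}0&t\\ th&0\end{pmatrix}=d_K,\qquad
-D_1=\begin{pmatrix}0&1\\ -h&0\end{pmatrix}=:\eta .
\]
By \eqref{D} and Lemma \ref{square}, we obtain an $A_\infty$ morphism with $\phi_1(1)=\id$ and $\phi_1(\ee)=\eta$.
Matrix multiplication gives
\[
d\begin{pmatrix}f_{00}&f_{01}\\ f_{10}&f_{11}\end{pmatrix}
=t\,(f_{10}+hf_{01})\,\id+t\,(f_{11}-f_{00})\,\eta .
\]
So $\ker d=R\,\id\oplus R\,\eta$ and $\operatorname{im}d=t\ker d$.
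The classes of $\id$ and $\eta$ therefore form a $\Lambda$-basis of the cohomology.
Since $a_1=0$, the differential of $A_W$ is zero, and $\phi_1$ is a quasi-isomorphism.
\end{proof}

\begin{proposition}\label{C}
If $W$ vanishes to order $N\in\{2,3\}$, then every object of $[\mf(W)]$ is isomorphic to a finite direct sum of copies of $K$ and $K[1]$.
\end{proposition}

\begin{proof}
Let $(\varphi,\psi)$ be an object.
Since $W\ne0$, the map $\varphi$ is invertible over $\Lambda((t))$.
As $R$ is a discrete valuation ring, there are bases of $P^0$ and $P^1$ in which $\varphi$ is diagonal with powers of $t$ as entries.
Then $\psi=W\varphi^{-1}$ is diagonal too.
Thus the object is a direct sum of factorizations $(t^j,W/t^j)$ with $0\le j\le N$.

If $j=0$ or $j=N$, one of the two entries is a unit, and the summand is zero in $[\mf(W)]$.
Indeed, its identity is the differential of
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ or
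$\left(\begin{smallmatrix}0&t^N/W\\0&0\end{smallmatrix}\right)$ respectively.
If $j=1$, the summand is $K$.
If $j=N-1$, rescaling a basis vector by the unit $-W/t^N$ turns it into $(-W/t,-t)=K[1]$.
There are no other cases, since $N\le3$.
\end{proof}

\begin{remark}\label{chl}
In the basis $(\ee,1)$ of $A_W$, the matrix $D(s)$ represents the operator
\[
x\mapsto\sum_{k,l\ge0}\m_{k+1+l}\bigl((s\ee)^{\otimes k},x,(t\ee)^{\otimes l}\bigr).
\]
So, up to a shift and sign conventions, $\phi$ is the localized mirror functor of \cite{CHL} in the form used in \cite{Smi}.
The proof does not depend on this interpretation.
\end{remark}

\subsection{The category of branes for Givental's potential}
We recall \cite[\S4.3]{FS} for the potential \eqref{F}.
Its set of critical points is
\[
\crit(F_X)=\{\xi\in\Lambda^\times\mid \xi-q/\xi=\lambda\},
\]
which has at most two elements.
The formal germ at $\xi$ is
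\[
\hat F_\xi:=\Bigl(z+\frac qz\Bigr)-\Bigl(\xi+\frac q\xi\Bigr)-\lambda\log\frac z\xi\ \in\Lambda[[z-\xi]],
\]
where the logarithm is expanded in powers of $(z-\xi)/\xi$.

\begin{definition}
Set $\br(F_X):=\prod_{\xi\in\crit(F_X)}\mf(\hat F_\xi)$.
Let $\Lambda^\stab_\xi$ be the object that is the stabilized residue field in the factor $\xi$ and zero in any other factor.
\end{definition}

\section{Equivariant homological mirror symmetry}\label{hms}

We now treat $\C P^1$ and $\C$ together.

\subsection{Branes at the critical points}
Every $\xi\in\crit(F_X)$ has $\val(\xi)\in I$.
For $\C$ this holds because $\xi=\lambda$.
For $\C P^1$ we have $\lambda=\xi-T/\xi$.
If $\val(\xi)\le0$, then $\val(\lambda)=\val(\xi)\le0$, and if $\val(\xi)\ge1$, then $\val(\lambda)=1-\val(\xi)\le0$.
Both contradict $\lambda\in\Lambda_+$.

We may therefore choose a brane $\mathcal L_\xi$ at position $\xi$ for each critical point; the only choice is the branch of $b_0$.
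The category $\F_X$ of \cite[\S5]{FS} is the category formed by these branes as in Definition \ref{branes}.

\subsection{The mirror functor}
Fix $\xi\in\crit(F_X)$ and use the formal coordinate $t:=\log(z/\xi)$.
Then $\Lambda[[z-\xi]]=\Lambda[[t]]$ and $z=\xi\exp(t)$, so that $\hat F_\xi$ is exactly the series $W_\xi$ of \eqref{W}.
By \eqref{ak}, its coefficients satisfy
\[
a_1=\xi-q/\xi-\lambda=0,\qquad 2a_2+6a_3=2\xi\ne0 .
\]
Hence $W_\xi$ vanishes to order $2$ or $3$.

Propositions \ref{A} and \ref{B} now give a quasi-isomorphism
\[
\F_X(\mathcal L_\xi,\mathcal L_\xi)=A_{W_\xi}\longrightarrow\End(\Lambda^\stab_\xi)
\]
for each $\xi$, with components read off from \eqref{quot}.
The morphism spaces between objects attached to distinct critical points are zero in both categories.
So these quasi-isomorphisms together form a cohomologically fully faithful $A_\infty$ functor.
Finally, an object of $\br(F_X)$ is the direct sum of its components in the factors $\mf(W_\xi)$, and Proposition \ref{C} applies to each component.
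This proves the theorem.

\begin{theorem}[Equivariant homological mirror symmetry for $\C P^1$ and $\C$]\label{main}
Let $X=\C P^1$ or $\C$, and let $\val(\lambda)>0$.
The assignments $\mathcal L_\xi\mapsto\Lambda^\stab_\xi$ and
\[
\phi_k(\ee,\dots,\ee)=
\begin{pmatrix}0&\delta_{k,1}\\[3pt]
-\displaystyle\sum_{n>k}\frac{\xi+(-1)^nq/\xi}{n!}\,t^{n-k-1}&0\end{pmatrix},
\qquad t=\log\frac z\xi,
\]
define a unital, cohomologically fully faithful $A_\infty$ functor $\phi\colon\F_X\to\br(F_X)$.
Every object of $[\br(F_X)]$ is isomorphic to a finite direct sum of objects $\Lambda^\stab_\xi$ and $\Lambda^\stab_\xi[1]$.
In particular, the image of $\phi$ split-generates $[\br(F_X)]$. \qed
\end{theorem}

\begin{remark}[Special values of $\lambda$]
The order of $W_\xi$ is $3$ exactly when $X=\C P^1$ and $\lambda=\pm2\sqrt{-1}\,T^{1/2}$.
These values are excluded from \cite[Theorem 5.1]{FS} and discussed in \cite[Remark 5.2]{FS}; here they need no separate argument.
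For $X=\C$ and $\lambda=0$ there is no critical point, and the statement is trivial.
\end{remark}

\begin{thebibliography}{FOOO}

\bibitem[Cho]{Cho} C.-H. Cho, \emph{Products of Floer cohomology of torus fibers in toric Fano manifolds}, Comm. Math. Phys. \textbf{260} (2005), 613--640.

\bibitem[CHL]{CHL} C.-H. Cho, H. Hong and S.-C. Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb P^1_{a,b,c}$}, J. Differential Geom. \textbf{106} (2017), 45--126.

\bibitem[CO]{CO} C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. \textbf{10} (2006), 773--814.

\bibitem[Dyc]{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem[Fuk]{Fuk} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. \textbf{50} (2010), 521--590.

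\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. \textbf{151} (2010), 23--174.

\bibitem[FS]{FS} M. Futaki and F. Sanda, \emph{Equivariant homological mirror symmetry for $\C$ and $\C P^1$}, J. Geom. Phys. \textbf{192} (2023), 104929. Numbering refers to arXiv:2112.14622.

\bibitem[Giv]{Giv} A. Givental, \emph{A mirror theorem for toric complete intersections}, in: Topological field theory, primitive forms and related topics (Kyoto, 1996), Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem[KR]{KR} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

\bibitem[KLZ]{KLZ} Y. Kim, S.-C. Lau and X. Zheng, \emph{$T$-equivariant disc potential and SYZ mirror construction}, arXiv:1906.11749.

\bibitem[Laz]{Laz} A. Lazarev, \emph{Hochschild cohomology and moduli spaces of strongly homotopy associative algebras}, arXiv:math/0204062.

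\bibitem[She]{She} N. Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{124} (2016), 165--317.

\bibitem[Smi]{Smi} J. Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, arXiv:1910.01096.

\bibitem[Tu]{Tu} J. Tu, \emph{Matrix factorizations via Koszul duality}, arXiv:1009.4151.

\end{thebibliography}
\end{document}
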